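\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{eple}[theorem]{Example}

\newcommand{\sub}{\subseteq}
\newcommand{\sups}{\supseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\CX}{\mathcal X}
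\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\fo}{{}^{\omega}\omega}
\newcommand{\ff}{{}^{\omega}2}
\newcommand{\fff}{{}^{<\omega}2}
\newcommand{\Fr}{\mbox{\sl Fr}}

\title{Completely meager P$^+$-filters and $F_\sigma$ filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laflamme showed that $F_\sigma$ filters are strong P$^+$-filters, and that these are completely meager P$^+$-filters. We prove that, consistently, both implications reverse up to enlarging the filter: every completely meager P$^+$-filter is included in an $F_\sigma$ filter, and so can be diagonalized without adding an unbounded real. In the same model both properties are characterized by $F_\sigma$ extensions, and the strong P$^+$-filters are exactly the Hurewicz filters. Under CH, on the other hand, we build a strong P$^+$-filter which cannot be diagonalized without adding a dominating real. With a ZFC example and a recent theorem of Pelayo-G\'omez, this settles the five questions that end Laflamme's paper on strong meager properties.
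\end{abstract}

\section{Introduction}

Laflamme \cite{laf2} established a diagram of implications between smallness properties of filters on $\omega$. One of its branches begins
\[ F_\sigma \ \longrightarrow\ \mbox{strong P}^+ \ \longrightarrow\ \mbox{completely meager P}^+ . \]
The last class contains, for each infinite maximal almost disjoint (mad) family $\CA$, the filter $\CF(\CA)$ generated by the complements of the members of $\CA$. An $F_\sigma$ filter, and hence any filter included in one, can be diagonalized without adding an unbounded real \cite{laf1}. It is therefore natural to ask how far the two larger classes are from the first. Under CH, Laflamme found a strong P$^+$-filter with no $F_\sigma$ extension, and he left five questions.
\begin{enumerate}
\item Must a completely meager P$^+$-filter, or even a hereditarily meager one, have the strong Baire property?
\item Does ZFC yield a strong P$^+$-filter with no $F_\sigma$ extension?
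\item Must $\CF(\CA)$ have the strong Baire property?
\item Is it always possible to diagonalize a strong P$^+$-filter without adding an unbounded real?
\item Is this always possible for $\CF(\CA)$?
\end{enumerate}

Our main result (Theorem \ref{main} and Corollary \ref{maincor}) is that, consistently and with the continuum arbitrarily large, {\em every completely meager P$^+$-filter is included in an $F_\sigma$ filter}. No definability and no bound on the number of generators is assumed. The answer to Question 2 is thus negative, and the answers to Questions 4 and 5 are consistently positive. In the opposite direction, CH yields a strong P$^+$-filter whose diagonalization always adds a {\em dominating} real (Example \ref{dom}). Questions 1 and 3 have negative answers in ZFC (Example \ref{baire}).

The closest earlier results are the following. A Borel filter has an $F_\sigma$ extension as soon as it has a P$^+$ extension (see \cite{hmtu}); for arbitrary filters this fails, since there are non-meager P$^+$-filters \cite{laf2}. Mad families for which $\CF(\CA)$ has no $F_\sigma$ extension exist under CH \cite{laf1}; see \cite{bghr} for strong combinatorial properties of mad families. Chodounsk\'y, Repov\v s and Zdomskyy \cite{crz} proved that the Mathias forcing of a filter adds no dominating real exactly when the filter has the Menger property, a weakening of the Hurewicz property. Pelayo-G\'omez \cite{pelayo} recently obtained from $\gd=\omega_1$ a tight mad family which survives every forcing adding no unbounded real. Under that hypothesis this answers Question 5 negatively, and Question 4 too, because tight mad families generate strong P$^+$-filters. Example \ref{dom} has a stronger conclusion, which no $\CF(\CA)$ can satisfy under CH by a theorem of Shelah (see \cite{bghr}).

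Our forcing is a relative of Hechler's, and its preservation property is in the spirit of Baumgartner and Dordal \cite{bd}. We express that property in a form modelled on Pytkeev networks \cite{banakh}. The plan of reflecting a convergence property to an intermediate model, whose witnesses then control all later reals, comes from work on Fr\'echet spaces \cite{dow,ds,bh,hr}. A similar use of functions dominating an intermediate model appears in \cite{rz}.

We now fix notation. Subsets of $\omega$ are identified with their characteristic functions, and topological terms refer to $\ff$. We write $A\sub^*B$ if $A\sm B$ is finite and $f\le^*g$ if $f(n)\le g(n)$ for almost all $n$, that is, for all but finitely many. The unbounding and dominating numbers are $\gb$ and $\gd$. A function is {\em dominating} over a model if it is $\ge^*$ every member of $\fo$ in that model.

Filters contain the cofinite filter $\Fr$ and, unless properness is the point at issue, consist of infinite sets. The filter generated by $\CX$ is $\la\CX\ra$; it is $F_\sigma$ when $\CX$ is $\sigma$-compact. The family $\CF^+$ consists of the sets meeting every member of $\CF$, so $X\in\CF^+$ if and only if $\omega\sm X\notin\CF$. An infinite set {\em diagonalizes} $\CF$ if it is almost included in each member of $\CF$.

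A {\em tree} is a subset of $\fff$ closed under initial segments; terminal nodes are allowed. Its set of infinite branches is $[T]$. For $C\sub\ff$ we put $C\res m=\{Y\res m:Y\in C\}$. A compact set $C$ is coded by the tree $\bigcup_m C\res m$, and in a larger model the same letter denotes the set with the same code. We shall use the following characterization.

\begin{prop}\label{tal}
{\rm (Talagrand \cite{tal})} A filter $\CF$ is meager if and only if there are $n_0<n_1<\cdots$ such that each member of $\CF$ meets almost all of the intervals $[n_k,n_{k+1})$.
\end{prop}

\section{Strong meager properties and $F_\sigma$ extensions}

Items 1--4 below are from \cite{laf2}, except for the relative version in item 3. Note that the term ``strong P$^+$'' has a different meaning in \cite{crz}.

\begin{defn}
Let $\CF\sub\CG$ be filters.
\begin{enumerate}
\item $\CF$ is {\em completely meager} if $\la\CF\cup\{X\}\ra$ is meager for each $X\in\CF^+$.
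\item $\CF$ is a {\em P$^+$-filter} if for all $X_0\sups X_1\sups\cdots$ in $\CF^+$, some member of $\CF^+$ is almost included in every $X_i$.
\item $\CF$ is {\em strong P$^+$ relative to $\CG$} if for every sequence $\la X_i:i\in\omega\ra$ in $\CG^+$ there is $f\in\fo$ such that
\begin{equation}\label{sp}
(\forall Y\in\CF)(\forall^\infty i)\quad Y\cap X_i\cap f(i)\ne\emptyset .
\end{equation}
When this holds with $\CG=\CF$, we call $\CF$ a {\em strong P$^+$-filter}.
\item $\CF$ has the {\em strong Baire property} if for each compact $C\sub\ff$, the set $\CF\cap C$ has the Baire property in $C$.
\item $\CF$ is {\em Hurewicz} if for all open covers $\CU_n$ $(n\in\omega)$ of $\CF$ there are finite $\CV_n\sub\CU_n$ such that each member of $\CF$ lies in $\bigcup\CV_n$ for almost all $n$.
\end{enumerate}
\end{defn}

Here are the results of Laflamme that we need. Numbers refer to the arXiv version of \cite{laf2}.

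\begin{prop}\label{known}
\begin{enumerate}
\item {\rm \cite{laf1}} Each $F_\sigma$ filter is diagonalized by some forcing which adds no unbounded real.
\item {\rm \cite[Proposition 2.7]{laf2}} $F_\sigma$ filters are strong P$^+$-filters.
\item {\rm \cite[Example 3.3]{laf2}} If $\CA$ is mad, then $\CF(\CA)$ is a completely meager P$^+$-filter.
\item {\rm \cite[Lemma 3.6]{laf2}} Filters with fewer than $\gd$ generators are P$^+$-filters.
\end{enumerate}
\end{prop}

The next section is devoted to the following theorem. Under GCH, any double successor cardinal may serve as $\kappa$.

\begin{theorem}\label{main}
Let $\kappa=\kappa^{<\kappa}$ be an uncountable regular cardinal with $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$. There is a ccc extension in which $\gb=\gc=\kappa$ and the following holds. If $\CF$ is strong P$^+$ relative to $\CG$, and $\CX\sub\CG^+$ is a union of fewer than $\gc$ compact sets, then there is an $F_\sigma$ filter $\CH\sups\CF$ with $\CX\sub\CH^+$.
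\end{theorem}

We first give two lemmas and draw the consequences of the theorem. The first lemma is a variant of \cite[Lemma 2.5]{laf2}.

\begin{lem}\label{cm}
$\CF$ is a completely meager P$^+$-filter if and only if for all $X_0\sups X_1\sups\cdots$ in $\CF^+$ there is $f\in\fo$ satisfying {\rm (\ref{sp})}. In that case $\CF$ is strong P$^+$ relative to every ultrafilter extending it.
\end{lem}

\proof Suppose that $\CF$ is a completely meager P$^+$-filter. Take $X\in\CF^+$ almost included in each $X_i$, and let $\la n_k\ra$ be given by Proposition \ref{tal} for $\la\CF\cup\{X\}\ra$. Choose $k_i\ge i$ with $X\sm n_{k_i}\sub X_i$. Then $f(i)=n_{k_i+1}$ satisfies (\ref{sp}).

Conversely, if (\ref{sp}) holds for a decreasing sequence, then $\bigcup_i(X_i\cap f(i))$ belongs to $\CF^+$ and is almost included in each $X_i$. So $\CF$ is a P$^+$-filter. Given $X\in\CF^+$, take $f$ for the sets $X\sm i$, and put $n_0=0$ and $n_{k+1}=\max\{f(n_k),n_k+1\}$. By Proposition \ref{tal}, this sequence shows that $\la\CF\cup\{X\}\ra$ is meager.

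Finally, if $\CU\sups\CF$ is an ultrafilter and all $X_i$ lie in $\CU^+=\CU$, apply the condition to the sets $X_0\cap\dots\cap X_i$. \qed

\begin{lem}\label{konig}
Let $\CG$ be a filter, $\CX\sub\CG^+$ a compact set, $T_1,\dots,T_r$ trees with each $[T_l]\sub\CG$, and $k\in\omega$. For all large enough $m$, whenever $X\in\CX$ and $t_l\in T_l$ are nodes of length $m$, there is $n\in X\cap[k,m)$ with $t_1(n)=\dots=t_r(n)=1$.
\end{lem}

\proof The tuples $(X\res m,t_1,\dots,t_r)$ for which the conclusion fails form a finitely branching tree under restriction. An infinite branch would give $X\in\CX$ and $Z_1,\dots,Z_r\in\CG$ with $X\cap Z_1\cap\dots\cap Z_r\sub k$, contrary to $X\in\CG^+$. By K\"onig's lemma the tree is finite. \qed

\begin{cor}\label{maincor}
In the model of Theorem \ref{main}, the following hold for every filter $\CF$.
\begin{enumerate}
\item $\CF$ is a completely meager P$^+$-filter if and only if for all $X_0\sups X_1\sups\cdots$ in $\CF^+$, some $F_\sigma$ filter includes $\CF\cup\{X_i:i\in\omega\}$.
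\item $\CF$ is a strong P$^+$-filter if and only if for each countable $\CX\sub\CF^+$ there is an $F_\sigma$ filter $\CH\sups\CF$ with $\CX\sub\CH^+$.
\item $\CF$ is a strong P$^+$-filter if and only if it is Hurewicz.
\end{enumerate}
In particular, every completely meager P$^+$-filter is included in an $F_\sigma$ filter and can be diagonalized without adding an unbounded real. This applies to all strong P$^+$-filters and to all filters $\CF(\CA)$.
\end{cor}

\proof In 1 and 2, the implications from right to left hold in ZFC by Proposition \ref{known}(2) and Lemma \ref{cm}. The other half of 2 is the theorem with $\CG=\CF$. For the other half of 1, extend $\CF\cup\{X_i:i\in\omega\}$ to an ultrafilter $\CG$. Lemma \ref{cm} and the theorem give an $F_\sigma$ filter $\CH\sups\CF$ with all $X_i\in\CH^+$. As the $X_i$ decrease, $\la\CH\cup\{X_i:i\in\omega\}\ra$ is proper, and it is $F_\sigma$.

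For 3, suppose first that $\CF$ is Hurewicz and that $X_i\in\CF^+$. The sets $\{Y:Y\cap X_i\cap m\ne\emptyset\}$, for $m\in\omega$, form an increasing open cover of $\CF$, and applying the Hurewicz property to these covers gives (\ref{sp}). Now let $\CF$ be a strong P$^+$-filter, and let each $\CU_n$ be a cover of $\CF$ by open subsets of $\ff$. The set
\[ \CX=\{\omega\sm Z: Z\notin\textstyle\bigcup\CU_n\mbox{ for some }n\} \]
is a $\sigma$-compact subset of $\CF^+$. Take $\CH$ from the theorem with $\CG=\CF$. Then each $\CU_n$ covers $\CH$. Write $\CH$ as an increasing union of compact sets $C_n$, and let $\CV_n$ be a finite subfamily of $\CU_n$ covering $C_n$.

The final assertions follow from 1, Lemma \ref{cm} and Proposition \ref{known}. \qed

\section{The model}

The forcing will give $F_\sigma$ extensions to all filters generated by fewer than $\kappa$ compact sets. A preservation argument will then show that the filter $\CF$ of Theorem \ref{main} is included in such a filter, however many generators $\CF$ itself requires.

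\begin{defn}
For a filter $\CG$, the poset $\QQ(\CG)$ consists of the pairs $(m,C)$ with $m\in\omega$, $C$ compact and $\omega\in C\sub\CG$. We let $(m',C')\le(m,C)$ if $m'\ge m$, $C'\sups C$ and $C'\res m=C\res m$.
\end{defn}

Finitely many conditions with the same $m$ and the same $C\res m$ have a common extension, obtained by taking the union. So $\QQ(\CG)$ is $\sigma$-centered. A generic filter $G$ determines the compact set
\[ K=\{Y: Y\res m\in C\res m\mbox{ for all }(m,C)\in G\}. \]
For $(m,C)\in G$ we have $C\sub K$ and $K\res m=C\res m$.

\begin{lem}\label{generic}
The following hold in $V[G]$ and in all further extensions.
\begin{enumerate}
\item If, in $V$, $D$ is a compact subset of $\CG$, then there is $m$ such that $Y\cup m\in K$ for all $Y\in D$. Hence $D\sub\la K\ra$.
\item If, in $V$, $\CX$ is a compact subset of $\CG^+$, then $\CX\sub\la K\ra^+$. In particular, $\la K\ra$ is a proper $F_\sigma$ filter.
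\item There is a dominating function over $V$.
\end{enumerate}
\end{lem}

\proof For 1, note that $(m,C\cup\{Y\cup m:Y\in D\})$ extends $(m,C)$, because $\omega\in C$. For 2, fix $r$, $k$ and a condition $(m,C)$. By Lemma \ref{konig} there is $m'\ge m$ such that
\[ X\cap Y_1\cap\dots\cap Y_r\cap[k,m')\ne\emptyset \]
for all $X\in\CX$ and $Y_1,\dots,Y_r\in C$. The condition $(m',C)$ forces the same for $K$ in place of $C$. Both conclusions depend only on the codes, so they persist in further extensions.

For 3, let $d(n)$ be the least $m$ such that all members of $K$ meet $[n,m)$. It exists because $K$ is a compact family of infinite sets. If $g\in\fo\cap V$, then $\{\omega\}\cup\{\omega\sm[n,g(n)):n\in\omega\}$ is a compact subset of $\Fr$. By 1, $\omega\sm[n,g(n))\in K$ for almost all $n$, and for these $n$ we have $d(n)>g(n)$. \qed

\begin{defn}
Let $M$ be an inner model and $y\sub\omega$. A {\em network for $y$ in $M$} is a family $\CN\in M$ of subsets of $\omega$, countable in $M$, such that for all subsets $A,B\in M$ of $\omega$:
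\begin{quote}
if $y\sub A$, and every $N\in\CN$ with $N\sub A$ satisfies $N\sub^*B$, then $y\sub^*B$.
\end{quote}
\end{defn}

We also use this notion with $\fff$ or $\omega\times\omega$ in place of $\omega$. Any larger family which belongs to $M$ and is countable there is again a network.

\begin{lem}\label{step}
In an extension by $\QQ(\CG)$, every $y\sub\omega$ has a network in the ground model.
\end{lem}

\proof Work in the ground model with a name $\dot y$. For $m_0\le m$ and $t\sub{}^m2$, let $U(m_0,m,t)$ be the set of conditions $(m_0,C)$ with $C\res m=t$. For each of these countably many sets $U$ put
\[ N_U=\{k:\mbox{no condition in $U$ forces }k\notin\dot y\}. \]
We show that the sets $N_U$ form a network. Suppose that $p=(m_0,C)$ forces $\dot y\sub A$, and that each $N_U$ included in $A$ is almost included in $B$. It suffices to find an extension of $p$ forcing $\dot y\sub^*B$.

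For $m\ge m_0$ let $U_m=U(m_0,m,C\res m)$ and $N_m=N_{U_m}$. Since $p\in U_m$, we have $N_m\sub A$, and so $N_m\sub^*B$. Put $E=\omega\sm(B\cup N_{m_0})$. For $k\in E$, let $m(k)$ be the largest $m\in[m_0,m_0+k]$ with $k\notin N_m$, and choose $(m_0,C_k)\in U_{m(k)}$ forcing $k\notin\dot y$.

Each $N_m\cap E$ is finite, so for each $m$ we have $m(k)\ge m$ for almost all $k\in E$. Thus $C_k\res m=C\res m$ for almost all $k\in E$. It follows that
\[ C'=C\cup\bigcup_{k\in E}C_k \]
is closed, since a limit of points taken from distinct $C_k$ lies in $C$. Also $C'\sub\CG$ and $C'\res m_0=C\res m_0$. Therefore $(m_0,C')$ extends $p$ and every $(m_0,C_k)$. It forces $\dot y\sub B\cup N_{m_0}$, and $N_{m_0}\sub^*B$. \qed

Let $\la\PP_\alpha,\QQ(\dot\CG_\alpha):\alpha<\kappa\ra$ be a finite support iteration, where each $\dot\CG_\alpha$ names a filter. Let $G_\alpha$ be the generic filter on $\PP_\alpha$, and write $V_\alpha=V[G_\alpha]$ for $\alpha\le\kappa$. The iteration is ccc. By induction and the assumptions on $\kappa$, each $\PP_\alpha$ with $\alpha<\kappa$ has a dense subset of size less than $\kappa$, and $V_\alpha$ has fewer than $\kappa$ reals.

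Since $\kappa^{<\kappa}=\kappa$, the usual bookkeeping lets us arrange the following. If $\CD\in V_\kappa$ is a family of fewer than $\kappa$ compact sets and $\la\bigcup\CD\ra$ is proper, then for arbitrarily large $\gamma<\kappa$ the set of codes of members of $\CD$ lies in $V_\gamma$, and $\CG_\gamma$ is $\la\bigcup\CD\ra$ as computed in $V_\gamma$.

From now on we work in $V_\kappa$. Every set of fewer than $\kappa$ reals belongs to some $V_\alpha$ with $\alpha<\kappa$. So $\gb=\gc=\kappa$ by Lemma \ref{generic}(3). We record three more facts.
\begin{enumerate}
\item[(a)] Each countable set of reals from $V_\alpha$ is included in a set which belongs to $V_\alpha$ and is countable there.
\item[(b)] For each function $\Phi$ from reals to reals there are arbitrarily large $\alpha<\kappa$ such that the reals of $V_\alpha$ are closed under $\Phi$.
\item[(c)] If a filter $\CF'$ is generated by a union of fewer than $\kappa$ compact sets, and $\CX\sub(\CF')^+$ is a union of fewer than $\kappa$ compact sets, then there is an $F_\sigma$ filter $\CH\sups\CF'$ with $\CX\sub\CH^+$.
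\end{enumerate}
Fact (a) holds because $V_\kappa$ is a ccc extension of $V_\alpha$. For (b), close off in $\omega_1$ steps, using that no new reals appear at limit stages of uncountable cofinality. For (c), apply Lemma \ref{generic} at a stage $\gamma$ which treats the generators of $\CF'$ and at which the compact pieces of $\CX$ are already coded.

\begin{lem}\label{net}
For each $\alpha<\kappa$, every $y\sub\omega$ in $V_\kappa$ has a network in $V_\alpha$.
\end{lem}

\proof We prove this for $y\in V_\delta$ by induction on $\delta\in[\alpha,\kappa]$. If $\delta=\alpha$, take $\{y\}$. At limits of uncountable cofinality there is nothing to prove.

If $y\in V_{\delta+1}$, Lemma \ref{step} gives a network $\CN$ for $y$ in $V_\delta$. Each $N\in\CN$ has a network $\CN_N$ in $V_\alpha$. By (a), some countable family in $V_\alpha$ includes all the $\CN_N$. It is a network for $y$, by two applications of the definition.

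Suppose that $\alpha\le\delta_0<\delta_1<\cdots$ converge to $\delta$, and let $\dot y$ be a $\PP_\delta$-name for $y$. Put
\[ y_n=\{k:\mbox{some $q\in\PP_\delta$ with $q\res\delta_n\in G_{\delta_n}$ forces }k\in\dot y\}. \]
Then $y\sub y_n\in V_{\delta_n}$. By (a) and the induction hypothesis, a single family $\CN$ is a network in $V_\alpha$ for all the $y_n$. To see that it is one for $y$, it is enough to check that $y\sub A\in V_\alpha$ implies $y_n\sub A$ for some $n$.

Take a $\PP_\alpha$-name $\dot A$ for $A$ and $p\in G_\delta$ forcing $\dot y\sub\dot A$. As supports are finite, $p\in\PP_{\delta_n}$ for some $n$. Suppose that $k\in y_n\sm A$, with $q$ witnessing $k\in y_n$. Choose $r\in G_{\delta_n}$ which extends both $p$ and $q\res\delta_n$ and forces $k\notin\dot A$. Then $r$ followed by $q\res[\delta_n,\delta)$ forces both $k\in\dot y\sm\dot A$ and $\dot y\sub\dot A$, which is absurd. \qed

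Let $D_\alpha$ be the set of functions in $V_\kappa$ which are dominating over $V_\alpha$. It is nonempty for $\alpha<\kappa$. The next lemma says that it has a small coinitial subset.

\begin{lem}\label{coinitial}
For each $\alpha<\kappa$ there is $\beta<\kappa$ such that for every $e\in D_\alpha$, some $e'\in D_\alpha\cap V_\beta$ satisfies $e'\le^*e$.
\end{lem}

\proof For $g\in\fo$ let $A_g=\{(n,k):k\ge g(n)\}$. Call a set $N\sub\omega\times\omega$ {\em high} if $N\sub^*A_g$ for all $g\in\fo\cap V_\alpha$.

\medskip
\noi {\bf Claim:} For each sequence $\la N_j:j\in\omega\ra$ of subsets of $\omega\times\omega$ there is $e'\in D_\alpha$ such that $N_j\sub^*A_{e'}$ whenever $N_j$ is high.

\medskip
Let $J$ be the set of $j$ for which $N_j$ is high. For $g\in\fo\cap V_\alpha$ choose $t_g\in\fo$ so that, for $j\in J$, all $(n,k)\in N_j$ with $n\ge t_g(j)$ lie in $A_g$. Since $\gb=\kappa$, some $t$ satisfies $t_g\le^*t$ for all these $g$. Fix $d\in D_\alpha$ and put
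\[ e'(n)=\min\bigl(\{d(n)\}\cup\{k:(n,k)\in N_j\mbox{ for some $j\in J$ with }t(j)\le n\}\bigr). \]
For $j\in J$, a pair $(n,k)\in N_j\sm A_{e'}$ has $n<t(j)$ and $k<e'(n)$, so there are only finitely many such pairs. Given $g\in\fo\cap V_\alpha$, take $j_0$ with $t_g(j)\le t(j)$ for all $j\ge j_0$. Then $e'(n)\ge g(n)$ whenever $d(n)\ge g(n)$ and $n\ge t_g(j)$ for all $j<j_0$. So $e'\in D_\alpha$, and the claim is proved.

\medskip
By (b), choose $\beta>\alpha$ such that for sequences in $V_\beta$ the function $e'$ can be found in $V_\beta$. Let $e\in D_\alpha$, and let $\CN$ be a network in $V_\beta$ for the graph of $e$. Apply the claim to an enumeration of $\CN$ in $V_\beta$ to get $e'\in D_\alpha\cap V_\beta$.

For each $N\in\CN$ which is not high, choose $g_N\in V_\alpha$ with $N\sm A_{g_N}$ infinite. By (a), there is $g\in V_\alpha$ with $g_N\le^*g$ for all such $N$. Changing finitely many values, we may assume that $g\le e$ everywhere. Now the graph of $e$ is included in $A_g$. Every $N\in\CN$ included in $A_g$ is high, and is therefore almost included in $A_{e'}$. By the definition of a network, the graph of $e$ is almost included in $A_{e'}$. That is, $e'\le^*e$. \qed

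\noi {\bf Proof of Theorem \ref{main}:} Let $\CF$, $\CG$ and $\CX$ be given in $V_\kappa$. We may assume that $\omega\in\CX$. To each sequence of trees $\la T_i:i\in\omega\ra$ assign sets $X_i\in\CG^+$ and a function $f$ as follows. If $[T_i]\not\sub\CG$, let $X_i$ be the complement of a member of $[T_i]\sm\CG$; otherwise let $X_i=\omega$. Then choose $f$ satisfying (\ref{sp}).

By (b), fix $\alpha<\kappa$ such that $V_\alpha$ is closed under this assignment and contains the codes of the compact pieces of $\CX$. Let $\beta$ be given by Lemma \ref{coinitial}. Call a sequence of trees $\bar S=\la S_j:j\in\omega\ra$ {\em admissible} if it belongs to $V_\alpha$ and $[S_j]\sub\CG$ for all $j$. For admissible $\bar S$ and $e\in D_\alpha\cap V_\beta$, consider the compact set
\[ C(\bar S,e)=\{Z\sub\omega: Z\res e(j)\in S_j\mbox{ for all }j\}. \]
There are fewer than $\kappa$ such sets. Let $\CF'$ be the filter generated by their union. The two claims below show that $\CF\sub\CF'$, that $\CF'$ is proper, and that $\CX\sub(\CF')^+$. The theorem then follows from (c).

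\medskip
\noi {\bf Claim 1:} Every $Y\in\CF$ belongs to some $C(\bar S,e)$.

\medskip
Let $\CN$ be a nonempty network in $V_\alpha$ for $y=\{Y\res m:m\in\omega\}$. In $V_\alpha$, list the trees generated by the members of $\CN$ as $\la T_i:i\in\omega\ra$, repeating each of them infinitely often. The associated $\la X_i\ra$ and $f$ lie in $V_\alpha$. Choose $i_0$ such that $Y\cap X_i\cap f(i)\ne\emptyset$ for all $i\ge i_0$, and put
\[ A=\bigl\{t\in\fff:(\forall i\ge i_0)\ \bigl(f(i)\le|t|\ \rightarrow\ (\exists n\in X_i\cap f(i))\ t(n)=1\bigr)\bigr\}. \]
This is a tree in $V_\alpha$, and $y\sub A$.

If $T_i\sub A$, then $[T_i]\sub\CG$. Indeed, because of the repetitions we may assume $i\ge i_0$. Then every branch of $T_i$ meets $X_i$, so $X_i$ is not the complement of a branch. Hence the trees
\[ S_j=\{\emptyset\}\cup\bigcup\{T_i:i\le j\mbox{ and }T_i\sub A\} \]
form an admissible sequence.

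Let $g\in\fo\cap V_\alpha$ be strictly increasing, and put
\[ B=\{t\in\fff:(\forall j)\ (|t|=g(j)\ \rightarrow\ t\in S_j)\}. \]
Suppose that $N\in\CN$ and $N\sub A$. The tree $T_i$ generated by $N$ is included in $A$. So every node of $T_i\sm B$ has length $g(j)$ for some $j<i$, and therefore $N\sub^*B$. As $\CN$ is a network, $y\sub^*B$. In other words, $Y\res g(j)\in S_j$ for almost all $j$.

Fix $d\in D_\alpha$, and let $e_Y(j)$ be the largest $m\le d(j)$ with $Y\res m\in S_j$. We have just shown that $e_Y\in D_\alpha$. By the choice of $\beta$ there is $e\in D_\alpha\cap V_\beta$ with $e\le^*e_Y$, and after a finite change we have $e\le e_Y$ everywhere. Then $Y\in C(\bar S,e)$.

\medskip
\noi {\bf Claim 2:} If $Z_l\in C(\bar S^l,e^l)$ for $1\le l\le r$, and $X\in\CX$, then $X\cap Z_1\cap\dots\cap Z_r$ is infinite.

\medskip
Fix $k$, and a compact piece $\CX_0$ of $\CX$ which contains $X$ and is coded in $V_\alpha$. For each $j$, let $g(j)$ be the least $m$ satisfying the conclusion of Lemma \ref{konig} for $\CX_0$, $k$ and the trees $S^1_j,\dots,S^r_j$. The function $g$ is computable from the code of $\CX_0$ and the sequences $\bar S^l$, so $g\in V_\alpha$. Hence there is $j$ with $g(j)\le e^l(j)$ for all $l$. Then $Z_l\res g(j)\in S^l_j$ for all $l$, and so $X\cap Z_1\cap\dots\cap Z_r$ meets $[k,g(j))$. As $k$ was arbitrary, the claim follows. \qed

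\section{Examples}

We begin by showing how badly Corollary \ref{maincor} fails under CH. The first example strengthens \cite[Example 3.8]{laf2}.

\begin{eple}\label{dom}
{\rm (CH)} A strong P$^+$-filter $\CF$ such that every outer model in which $\CF$ is diagonalized contains a dominating function over $V$.
\end{eple}

To each partition $P=\la P_n:n\in\omega\ra$ of $\omega$ into consecutive finite intervals we shall attach a function $\rho_P\in\fo$. Once this is done, define for $Z\sub\omega$
\[ h^P_Z(n)=\max\bigl\{k:\ |\{m\in Z\cap P_n:\rho_P(m)\ge k\}|\ge k\bigr\}. \]
This number depends only on $Z\cap P_n$ and is monotone in $Z$. Moreover $h^P_{Z\cup Z'}\le h^P_Z+h^P_{Z'}$, since $h^P_Z(n)\le k$ means that at most $k$ points of $Z\cap P_n$ have $\rho_P>k$. The function $h^P_Z$ is bounded if $\rho_P$ is bounded on $Z$, or if the numbers $|Z\cap P_n|$ are bounded.

We build a strong P$^+$-filter $\CF$ such that, for every $P$,
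\begin{enumerate}
\item[(i)] $\{m:\rho_P(m)\ge i\}\in\CF$ for all $i$;
\item[(ii)] for each nondecreasing unbounded $u\in\fo$ there is $Y\in\CF$ with $h^P_Y\le u$.
\end{enumerate}

Let us first see that this suffices. Suppose that $X$ diagonalizes $\CF$ in an outer model.

\medskip
\noi {\bf Case 1:} For every $P\in V$, the numbers $|X\cap P_n|$ are bounded.

Given $g\in\fo\cap V$, choose $P\in V$ such that each interval $[k,g(k))$ meets at most two pieces of $P$. Then the numbers $|X\cap[k,g(k))|$ are bounded. So the function sending $k$ to the least $m$ with $|X\cap[k,m)|\ge k$ is dominating over $V$.

\medskip
\noi {\bf Case 2:} For some $P\in V$, the numbers $|X\cap P_n|$ are unbounded.

By (i), $\rho_P$ tends to infinity on $X$, so $h^P_X$ is unbounded. Let $d(k)$ be the least $n$ with $h^P_X(n)>k$. Given a strictly increasing $g\in V$, put $u(n)=\min\{k:n\le g(k)\}$. By (ii), $h^P_X\le^*u$. Hence for all large $k$ we have $h^P_X(n)\le k$ for every $n\le g(k)$, which means that $d(k)>g(k)$. So $d$ is dominating over $V$.

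\medskip
We turn to the construction, a recursion of length $\omega_1$. At each stage we have three countable sets, which only grow:
\begin{itemize}
\item a family $\CB\sups\Fr$ closed under finite intersections;
\item a set $\CP$ of partitions $P$ for which $\rho_P$ has been chosen;
\item a nonempty set $\CE$ of sequences $\bar a=\la a_n:n\in\omega\ra$, each consisting of pairwise disjoint finite sets.
\end{itemize}
A set $Z$ is {\em $\bar a$-large} if $|Z\cap a_n|\to\infty$. We maintain the following.
\begin{enumerate}
\item[$(*)$] For all $Y\in\CB$, $\bar a\in\CE$ and finite $\Gamma\sub\CP$, there is an $\bar a$-large $Z\sub Y$ such that $h^P_Z$ is bounded for each $P\in\Gamma$.
\end{enumerate}
Call such a $Z$ a {\em witness} for $(Y,\bar a,\Gamma)$. Condition $(*)$ implies that $\la\CB\ra$ is proper, and it survives taking unions at limit stages.

Start with $\CB=\Fr$, $\CP=\emptyset$ and a single $\bar a$ with $|a_n|=n$. Using CH, list in order type $\omega_1$ all sequences of subsets of $\omega$, all partitions $P$, and all pairs $(P,u)$ as in (ii). Each $P$ is listed once, before all the pairs $(P,u)$. There are three kinds of steps.

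\medskip
\noi {\bf A sequence $\la X_i:i\in\omega\ra$.} If some $X_i$ is not in $\la\CB\ra^+$, do nothing. Otherwise enumerate $\CB$ as $\la Y_j\ra$ and $\CP$ as $\la P^j\ra$. Choose successively sets
\[ a_i\sub X_i\cap Y_0\cap\dots\cap Y_i,\qquad |a_i|=i, \]
picking their points one at a time in increasing order. When picking a point of $a_i$, go so far out that for each $P^j$ with $j\le i$ it lies in a later piece of $P^j$ than all the earlier points. The set $W=\bigcup_ia_i$ is almost included in each $Y\in\CB$. For each $P\in\CP$, it has at most one point in almost every piece of $P$. Add $\bar a$ to $\CE$. Then $W\cap Y$ is a witness for $(Y,\bar a,\Gamma)$.

\medskip
\noi {\bf A partition $P$.} Enumerate the triples in $(*)$, and let $Z_j$ be a witness for the $j$th triple, whose middle term is $\bar a^j$. Put $c^j_n=Z_j\cap a^j_n$. For each $j$, a point lies in at most one of the sets $c^j_n$. So for every finite set $I$ of pairs,
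\[ \sum_{(j,n)\in I}2^{-j-1}|c^j_n|\ \le\ \Bigl|\bigcup_{(j,n)\in I}c^j_n\Bigr| . \]
Hall's theorem \cite{hall} says that an indexed family of finite sets has distinct representatives if any $k$ of its terms together contain at least $k$ points. Apply it with each $c^j_n$ repeated $\lfloor2^{-j-1}|c^j_n|\rfloor$ times. We get pairwise disjoint sets $b^j_n\sub c^j_n$ with $|b^j_n|=\lfloor2^{-j-1}|c^j_n|\rfloor$.

Let $s^j_n=\lfloor|b^j_n|^{1/2}\rfloor$; for fixed $j$ this tends to infinity with $n$. Choose $\rho_P$ so that on $b^j_n$ it takes each value below $s^j_n$ at least $s^j_n$ times. Then $Z_j\cap\rho_P^{-1}\{i\}$ is $\bar a^j$-large for all $i$ and $j$. Add $P$ to $\CP$, and add to $\CB$ all the sets $Y\cap\{m:\rho_P(m)\ge i\}$ with $Y\in\CB$. If the $j$th triple is $(Y,\bar a,\Gamma)$, then $Z_j\cap\rho_P^{-1}\{i\}$ is a witness for
\[ \bigl(Y\cap\{m:\rho_P(m)\ge i\},\ \bar a,\ \Gamma\cup\{P\}\bigr). \]
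So $(*)$ is preserved, and (i) holds for $P$.

\medskip
\noi {\bf A pair $(P,u)$.} Let $\la Z_j\ra$ list witnesses for all the triples $(Y,\bar a,\Gamma)$ with $P\in\Gamma$, and let $k_j$ be a bound for $h^P_{Z_j}$. Choose $n_0<n_1<\cdots$ with $u(n_j)\ge k_0+\dots+k_j$, and put
\[ Y'=\bigcup_j\Bigl(Z_j\cap\bigcup_{n\ge n_j}P_n\Bigr). \]
By subadditivity, $h^P_{Y'}(n)\le\sum\{k_j:n_j\le n\}\le u(n)$. Add to $\CB$ all the sets $Y\cap Y'$ with $Y\in\CB$. If $Z_j$ is the witness for $(Y,\bar a,\Gamma\cup\{P\})$, then $Z_j\cap Y'$ is cofinite in $Z_j$, and so it is a witness for $(Y\cap Y',\bar a,\Gamma)$. Thus $(*)$ is preserved, and (ii) holds for $(P,u)$.

\medskip
Let $\CF$ be generated by the union of all the families $\CB$. It satisfies (i) and (ii). If $\la X_i\ra$ is a sequence in $\CF^+$, then at its stage we put into $\CE$ some $\bar a$ with $a_i\sub X_i$. By $(*)$, every member of $\CF$ is $\bar a$-large. So any $f$ with $a_i\sub f(i)$ satisfies (\ref{sp}), and $\CF$ is a strong P$^+$-filter. \qed

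By the theorem of \cite{crz} quoted in the introduction, this filter is not included in any Menger filter. In particular it is not Hurewicz, so Corollary \ref{maincor}(3) is also independent of ZFC.

\medskip
Next we consider whether a weaker hypothesis would do in Corollary \ref{maincor}. Each property in Laflamme's diagram which does not imply ``completely meager P$^+$'' is either P$^+$ or a consequence of the strong Baire property. None of these ever guarantees an $F_\sigma$ extension. Indeed, the non-meager P$^+$-filter of \cite[Example 3.5]{laf2} has no meager extension, and the Borel filter $\Fr\otimes\Fr$ of \cite[Example 3.4]{laf2} has no P$^+$ extension. The next example, whose hypothesis holds in our model, shows that ``meager P$^+$'' is not enough either.

\begin{eple}
$(\gd=\gc)$ A meager P$^+$-filter with no $F_\sigma$ extension.
\end{eple}

First let $\CH$ be an $F_\sigma$ filter, written as an increasing union of nonempty compact sets $C_n$. Some residue class modulo $2^n$ lies in $\CH^+$. By Lemma \ref{konig}, we can choose a finite subset $a_n$ of that class which meets every member of $C_n$, with $\min a_n\ge2^n(1+\max a_{n-1})$ for $n>0$. If $n>0$ and $\min a_n\le m<\min a_{n+1}$, then $\bigcup_ja_j$ has at most $3m2^{-n}$ points below $m$. So this union has density zero. For each infinite $N\sub\omega$, the set $\bigcup_{n\in N}a_n$ lies in $\CH^+$. Hence $\CH^+$ contains $\gc$ almost disjoint sets of density zero.

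List in order type $\gc$ the $F_\sigma$ filters and the decreasing sequences of subsets of $\omega$. We build an increasing continuous sequence of filters $\CF_\xi$, starting from $\Fr$ and adding one generator at each step. We also choose sets $X^\xi$, so that $X^\eta\in\CF_\xi^+$ for all $\eta<\xi$.

At stage $\xi$, if the $\xi$th sequence lies in $\CF_\xi^+$, use Proposition \ref{known}(4) to find $X^\xi\in\CF_\xi^+$ almost included in all its terms. Otherwise let $X^\xi=\omega$. For each $\eta\le\xi$ take an ultrafilter $\CU_\eta\sups\CF_\xi\cup\{X^\eta\}$. An ultrafilter contains at most one member of an almost disjoint family. So, if $\CH$ is the $\xi$th $F_\sigma$ filter, some $A\in\CH^+$ of density zero belongs to none of the $\CU_\eta$. Put $\CF_{\xi+1}=\la\CF_\xi\cup\{\omega\sm A\}\ra$. This filter is included in every $\CU_\eta$, and it is not included in $\CH$.

The union of the $\CF_\xi$ is a P$^+$-filter with no $F_\sigma$ extension. All its members have density one, so it is meager. \qed

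The last example needs no extra hypothesis. Its argument is short enough that it may have been noticed before, though we know of no reference.

\begin{eple}\label{baire}
A mad family $\CA$ such that $\CF(\CA)$ lacks the strong Baire property.
\end{eple}

Take $\fff$ as the underlying countable set, and let $b_z=\{z\res n:n\in\omega\}$ for $z\in\ff$. The map $z\mapsto\fff\sm b_z$ is a homeomorphism of $\ff$ onto a compact set $C$. Fix $S\sub\ff$ without the Baire property. For each $z\notin S$, split $b_z$ into infinitely many infinite pieces. These pieces, together with the sets $b_z$ for $z\in S$, form an almost disjoint family. Extend it to a mad family $\CA$.

If $z\notin S$, then $b_z$ includes infinitely many members of $\CA$, so it is not almost covered by finitely many of them. Thus $\fff\sm b_z\in\CF(\CA)$ exactly when $z\in S$, and $\CF(\CA)\cap C$ does not have the Baire property in $C$. By Proposition \ref{known}(3), $\CF(\CA)$ is nevertheless a completely meager P$^+$-filter. \qed

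\section{Conclusion}

The five questions of \cite{laf2} now stand as follows.
\begin{itemize}
\item Questions 1 and 3 have negative answers in ZFC, by Example \ref{baire}.
\item The filter sought in Question 2 cannot be obtained in ZFC, by Corollary \ref{maincor}. Since it exists under CH \cite{laf2}, its existence is independent.
\item Question 4 is independent of ZFC, by Corollary \ref{maincor} and Example \ref{dom}.
\item Question 5 is independent of ZFC, by Corollary \ref{maincor} and \cite{pelayo}.
\end{itemize}

We have not determined exactly where the dividing line lies. Our model has $\gb>\omega_1$, while the strong P$^+$-filter obtained from \cite{pelayo} needs $\gd=\omega_1$.

\medskip
\noi {\bf Question A:} Does $\gb=\omega_1$ imply that some strong P$^+$-filter has no $F_\sigma$ extension?

\medskip
The posets $\QQ(\CG)$ for filters other than $\Fr$ were needed only to secure fact (c). This suggests a second question.

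\medskip
\noi {\bf Question B:} In the Hechler model, is every completely meager P$^+$-filter included in an $F_\sigma$ filter?

\end{document}
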